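\documentclass{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Leb}{\mathcal L^n}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\y}{\mathbf y}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\title[The Monge problem around an obstacle]{The Monge problem around an obstacle: arbitrary convex bodies and the sharp regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Monge problem outside an obstacle in $\R^n$, the cost being a power $p>1$ of the length of the shortest path avoiding the obstacle. We prove that an optimal map exists for every absolutely continuous first marginal if, near each boundary point, the obstacle is either convex or of class $C^{1,1}$. Convex obstacles need no regularity.

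We then show that $C^{1,1}$ is the exact threshold. For $n\ge3$ and every modulus of continuity $\omega$ weaker than Lipschitz, we construct an obstacle of class $C^{1,\omega}$, arbitrarily close to a smooth convex body, and two measures with bounded densities for which no optimal map exists.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\R^n$, $n\ge2$, be the closure of a connected open set with locally Lipschitz boundary $M$. We call $O:=\R^n\setminus X$ the \emph{obstacle} and write $d_X(x,y)$ for the least length of a curve in $X$ from $x$ to $y$. Given $\mu,\nu\in\mathcal P(X)$ with $\mu\ll\Leb$ and an exponent $1<p<\infty$, we ask whether the infimum
\begin{equation}\label{E:monge}
\inf_{T_\sharp\mu=\nu}\int d_X(x,T(x))^p\,\mu(dx)
\end{equation}
is attained.

We first recall what is known; the general theory can be found in \cite{Vil}. Without an obstacle the answer is positive, by the theorems of Brenier \cite{Bre} and Gangbo and McCann \cite{GM}. McCann \cite{McC} treated closed Riemannian manifolds. In these results a Kantorovich potential determines the initial velocity of almost every particle, and the initial velocity determines its destination. The second implication fails around an obstacle, because a geodesic running along $M$ may leave it at any time.

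For $p=1$, Bianchini and Cavalletti \cite{BC} solved the Monge problem in non-branching geodesic spaces under a non-degeneracy assumption. Cavalletti \cite{Cav} extended their approach to branching distances and obtained an optimal map around a smooth compact convex obstacle. Kobayashi \cite{Kob} considered other branching distances, such as Hilbert metrics. For $p=2$, Cardaliaguet and Jimenez \cite{CJ} proved existence around one regular convex obstacle and observed that the optimal map is in general not unique. In the opposite direction, optimal maps are known to be missing in singular spaces, for example in trees and in the space of Magnabosco \cite{Mag}, whose dimension jumps. To our knowledge no such example was known in a Euclidean domain, and it was not known how much regularity of the obstacle is needed.

\subsection{Overview of the paper}

We call $X$ \emph{admissible} if every point of $M$ has a neighbourhood in which either $\overline O$ coincides with a convex body, or $M$ is a hypersurface of class $C^{1,1}$. For example, the obstacle may be any convex body, any locally finite union of disjoint convex bodies, or any $C^{1,1}$ domain with connected exterior.

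\begin{theorem}[Section \ref{S:solution}]\label{T:exist}
Let $X$ be admissible, $1<p<\infty$ and $\mu\ll\Leb$. If some coupling of $\mu$ and $\nu$ has finite cost, then an optimal coupling is induced by a Borel map. In particular \eqref{E:monge} is attained.
\end{theorem}

A \emph{modulus} is a concave nondecreasing function $\omega$ with $\omega(0+)=0$ and $\omega(t)>0$ for $t>0$.

\begin{theorem}[Section \ref{S:counter}]\label{T:counter}
Let $n\ge3$ and let $\omega$ be a modulus with $\omega(t)/t\to\infty$ as $t\to0$. There is a smooth convex body which has arbitrarily small $C^{1,\omega}$ perturbations $\overline O$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item There are $\mu,\nu$ with bounded densities and compact supports such that, for every $1<p<\infty$, the optimal coupling is unique and sends almost every point to two different points.
\item There are a ball in $X$ and a compactly supported $\nu$ such that, if $\mu$ is the uniform measure on the ball, no optimal coupling is induced by a map, for any $1<p<\infty$.
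\end{enumerate}
In both cases \eqref{E:monge} is not attained.
\end{theorem}

\begin{corollary}
Let $n\ge3$, $1<p<\infty$, and let $\omega$ be a modulus. Problem \eqref{E:monge} has a solution in every $C^{1,\omega}$ domain, for all compactly supported $\mu\ll\Leb$ and $\nu$, if and only if $\omega(t)=O(t)$.
\end{corollary}

In particular, regularity $C^{1,\alpha}$ for all $\alpha<1$ does not suffice, although a convex obstacle may be as rough as convexity allows.

Both theorems turn on whether particles \emph{merge} before they branch. Around a disc, particles that start on the same involute reach the circle at different places, but afterwards occupy the same point at the same time. They can then exchange destinations at no cost. Our strategy is the following:
\begin{enumerate}
\item show that almost every particle that touches $M$ bends immediately;
\item show that bending forces merging;
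\item use the exchanges to remove all splitting of mass.
\end{enumerate}

For a convex obstacle, the second step rests on a monotonicity property: unwinding a taut string never shortens the distance to a point hidden behind the obstacle. We deduce that around a polytope the unwinding defines an injective, volume preserving evolution. The resulting density bound passes to every convex body. The idea of proving non-degeneracy of an evolution of sets comes from \cite{BC,Cav}, where the sets move along geodesics. Here they move along involutes.

For a $C^{1,1}$ obstacle we compare two trajectories at times when they have the same height above $M$. This combines the crossing argument of Monge and Mather \cite[Chapter 8]{Vil} with a quantitative form of the uniqueness theorem of Alexander, Berg and Bishop \cite{ABB}. The third step uses a secondary variational problem, a device familiar from \cite{AKP}.

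Below $C^{1,1}$, merging can fail. We construct a surface foliated by geodesics of $X$, and a set of positive area that meets each leaf at most once. Foliations with this property go back to Katok \cite{Mil}, and a related set of segments is used in \cite{AKP} to obstruct optimal maps. The task here is to realize such a foliation by shortest paths on the boundary of an obstacle, and to feed it with a positive volume of particles. We do so by building the boundary as a caustic.

\subsection{Structure of the paper}

Section \ref{S:prel} collects the results we quote. Section \ref{S:contact} describes an optimal plan up to its first contact with a Lipschitz obstacle and defines merging. Merging is proved for convex obstacles in Section \ref{S:convex} and for $C^{1,1}$ obstacles in Section \ref{S:c11}. Theorem \ref{T:exist} follows in Section \ref{S:solution}. Section \ref{S:counter} contains the proof of Theorem \ref{T:counter} and is independent of Sections \ref{S:contact}--\ref{S:solution}.

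\section{Preliminaries}\label{S:prel}

\subsection{Metric setting}

The space $(X,d_X)$ is proper and geodesic, and $d_X$ is locally comparable with the Euclidean distance. A \emph{geodesic} is a shortest curve $\gamma:[0,1]\to X$ with constant speed. It is affine on each interval in which it avoids $M$.

Since $M$ is Lipschitz, for each point of $X$ there is a nonempty open convex cone $\mathcal K$ such that $q+\eta\in X$ whenever $q\in X$ is near that point and $\eta\in\mathcal K$ is small. Each point of $M$ is also the vertex of a truncated open cone contained in $O$.

We write $x=(\bar x,x_n)\in\R^{n-1}\times\R$. The next statement is a special case of the regularity of geodesics in sets of positive reach \cite{Can,Lyt}.

\begin{proposition}\label{P:geod}
Suppose that in an open set $X=\{b\ge0\}$, where $b(x)=x_n-g(\bar x)$ and $g\in C^{1,1}$. In this set every geodesic is $C^{1,1}$ and satisfies
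\[
\ddot\gamma=-\kappa\,\nabla b(\gamma)\quad\text{a.e.},\qquad 0\le\kappa\le C|\dot\gamma|^2,\qquad \kappa=0\ \text{ where } b(\gamma)>0,
\]
with $C$ depending only on $g$.
\end{proposition}

A \emph{convex body} is a compact convex set with nonempty interior.

\begin{proposition}\label{P:ELR}
Let $C$ be a convex body. The union of the lines containing a nondegenerate segment of $\partial C$ is $\Leb$-negligible.
\end{proposition}

\begin{proof}
This union is $\sigma$-compact and misses $\inte C$. Ewald, Larman and Rogers \cite{ELR} proved that the directions of the segments in the boundary of a convex body form a set of $\sigma$-finite $\mathcal H^{n-2}$ measure. Let $H$ be a hyperplane disjoint from $C$, and apply their theorem after a projective transformation sending $H$ to infinity. It shows that the union meets $H$ in an $\mathcal H^{n-1}$-negligible set. The complement of $C$ is covered by countably many half-spaces foliated by such hyperplanes, and Fubini's theorem concludes.
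\end{proof}

\subsection{General facts about optimal transportation}

Put $L(v):=|v|^p$. The \emph{action} of a curve is $\int_0^1L(\dot\gamma)\,dt$. A \emph{plan} is a finite Borel measure $\Pi$ on $C([0,1],X)$. Its \emph{marginals} are its images under $\gamma\mapsto\gamma(0)$ and $\gamma\mapsto\gamma(1)$. It is \emph{optimal} if its total action is finite and minimal among plans with the same marginals. A \emph{sub-plan} of $\Pi$ is a measure $\Pi'\le\Pi$. We use the following facts; for the first four see \cite[Chapters 4, 5 and 7]{Vil}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:1} A plan is optimal if and only if it is concentrated on geodesics and its endpoints form an optimal coupling of finite cost for $d_X^p$. Every such coupling arises in this way, and the optimal couplings of two given measures form a weakly compact set.
\item\label{F:2} Sub-plans of an optimal plan, and its restrictions to time intervals, are optimal.
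\item\label{F:3} An optimal plan is concentrated on a $\sigma$-compact set $\Gamma$ of geodesics with the following property. If $\gamma,\gamma'\in\Gamma$, then no two curves joining $\gamma(0)$ to $\gamma'(1)$ and $\gamma'(0)$ to $\gamma(1)$ have smaller total action than $\gamma$ and $\gamma'$.
\item\label{F:4} For a continuous cost on a product of compact sets, Kantorovich duality holds with continuous potentials having the modulus of continuity of the cost.
\item\label{F:5} For the cost $|x-y|^p$ on $\R^n$ and compactly supported marginals, the first absolutely continuous, the optimal coupling is induced by a map \cite{GM}. This map is approximately differentiable a.e.\ \cite[Theorem 6.2.7]{AGS}. It is therefore Lipschitz on each of countably many compact sets that carry the first marginal \cite[3.1.8]{Fed}.
\item\label{F:6} If $\mu$ has no atoms, the infimum \eqref{E:monge} equals the cost of an optimal coupling \cite{Pra}.
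\end{enumerate}

Finally, if $f$ and $g$ are bounded and Borel, then
\begin{equation}\label{E:cont}
\pi\mapsto\int f(x)g(y)\,d\pi\quad\text{is weakly continuous on the couplings of $\mu$ and $\nu$.}
\end{equation}
To see this, approximate $f$ in $L^1(\mu)$ and $g$ in $L^1(\nu)$ by continuous functions with the same bounds.

\section{Optimal transportation up to the first contact}\label{S:contact}

In this section $M$ is only Lipschitz, $\Pi$ is an optimal plan with marginals $\mu\ll\Leb$ and $\nu$, and $\Gamma$ is as in \ref{F:3}.

\begin{lemma}\label{L:velocity}
There is a Borel map $v$ such that $\dot\gamma(0)=v(\gamma(0))$ for almost every curve of every optimal plan with marginals $\mu,\nu$. The measure $\mu$ is concentrated on countably many compact sets on each of which $v$ is Lipschitz.
\end{lemma}

\begin{proof}
Take a ball whose concentric double lies in $\inte X$, and keep the curves that start in the ball with speed at most $R$. For small $t$ they are affine on $[0,t]$ and stay in the double ball, where $d_X$ is Euclidean. By \ref{F:2} and \ref{F:5}, $\gamma(t)$ and hence $\dot\gamma(0)$ is a function of $\gamma(0)$ with the stated Lipschitz property. These functions are compatible as $R\to\infty$, and countably many balls cover $\inte X$. Applying this to the average of two optimal plans shows that $v$ does not depend on the plan.
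\end{proof}

Define the \emph{time and point of first contact} by
\begin{equation}\label{E:contact}
\tau(x):=1\wedge\inf\{t\ge0:x+tv(x)\in M\},\qquad z(x):=x+\tau(x)v(x).
\end{equation}
Almost every curve starting at $x$ equals $x+tv(x)$ on $[0,\tau(x)]$. Mass can therefore split only on $\{\tau<1\}$.

\begin{lemma}\label{L:short}
Let $0<t<T\le1$, and let $E$ be a compact set on which $v$ is Lipschitz and nonzero. Suppose that for each $x\in E$ some curve of $\Gamma$ equals $x+sv(x)$ for $s\in[0,T]$. Then $F_t(x):=x+tv(x)$ is locally bi-Lipschitz on $E$.
\end{lemma}

\begin{proof}
Fix $x_0\in E$ and let $\mathcal K$ be the cone associated with $F_t(x_0)$. Let $\gamma,\gamma'$ be the curves from $x,x'\in E$ near $x_0$. Put $w:=\gamma(t)-\gamma'(t)$, $\xi:=\nabla L(v(x))$ and $\xi':=\nabla L(v(x'))$.

For small $\eta\in\mathcal K$, displace $\gamma$ on $[t-\delta,t]$ by a multiple of $\eta$ that grows linearly from $0$ to $\eta$. Here $\delta>0$ is small and fixed. The new curve stays in $X$, and the action changes by $\xi\cdot\eta+O(|\eta|^2)$. The analogous displacement on $[t,t+\delta]$ changes the action by $-\xi\cdot\eta+O(|\eta|^2)$. The same holds for $\gamma'$.

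Take $q_1,q_2\in(\gamma(t)+\mathcal K)\cap(\gamma'(t)+\mathcal K)$. Join the first part of $\gamma$ to the second part of $\gamma'$ at $q_1$, and the other two parts at $q_2$. By \ref{F:3},
\begin{equation}\label{E:cross}
(\xi-\xi')\cdot(q_1-q_2)\ge-C\big(|q_1-\gamma(t)|^2+|q_2-\gamma(t)|^2+|w|^2\big).
\end{equation}
Since $\mathcal K$ is open, $q_1-q_2$ can be any small vector $h$, with $|q_i-\gamma(t)|\le C(|h|+|w|)$. Taking for $h$ a small negative multiple of $\xi-\xi'$ gives $|\xi-\xi'|\le C|w|$. As $D^2L(v(x_0))$ is positive definite, $|v(x)-v(x')|\le C|w|$, and hence $|x-x'|\le C|w|$.
\end{proof}

\begin{proposition}\label{P:bend}
For $\Pi$-a.e.\ $\gamma$, there is no $T\in(\tau(\gamma(0)),1]$ such that $\gamma$ is affine on $[0,T]$.
\end{proposition}

\begin{proof}
Otherwise there are a rational $T$ and a set $E$ of positive measure as in Lemma \ref{L:short}, with $0<\tau<T$ on $E$. Extend $v|_E$ to a Lipschitz map, take a density point $x$ of $E$ at which the extension is differentiable, and put $t:=\tau(x)$. By the lemma, $DF_t(x)$ is invertible. The obstacle contains a truncated open cone with vertex $F_t(x)$, so $F_t^{-1}(O)$ contains one with vertex $x$. This cone misses $E$, a contradiction.
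\end{proof}

\begin{definition}[Merging]\label{D:merge}
Suppose that $\Pi\ne0$ and $\tau<1$ $\mu$-a.e. We say that $\Pi$ is \emph{merging} if there are an optimal plan $\tilde\Pi$ with the same marginals, and a nonzero measure $\Lambda$ on pairs $(\gamma,x')$, such that the two projections of $\Lambda$ are at most $\tilde\Pi$ and $\mu$, and
\[
\gamma(0)\ne x',\qquad \gamma(\tau(x'))=z(x')\qquad\text{for $\Lambda$-a.e.\ }(\gamma,x').
\]
\end{definition}

If a nonzero sub-plan of $\Pi$ is merging, then so is $\Pi$. In proving this property we may therefore pass to sub-plans and multiply by constants.

\section{Merging on a convex obstacle}\label{S:convex}

For a convex body $C$ put $X_C:=\R^n\setminus\inte C$, with intrinsic distance $d_C$. A point $y$ is \emph{hidden} from $x$ if $[x,y]$ meets $\inte C$. A piecewise $C^1$ curve $x(s)$ outside $C$ is \emph{receding} if
\[
\dot x(s)\cdot(c-x(s))\le0\qquad\text{for all }c\in C.
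\]

\subsection{Evolution along involutes}

\begin{lemma}\label{L:recede}
If $x(s)$ is receding and $y\in X_C$ is hidden from every $x(s)$, then $d_C(x(s),y)$ is nondecreasing.
\end{lemma}

\begin{proof}
A geodesic from $x(s)$ to $y$ begins with a segment directed towards a point of $C$. For $q$ on this segment near $x(s)$ we have $\dot x(s)\cdot(q-x(s))\le0$. Hence, as $h\downarrow0$,
\[
d_C(x(s-h),y)\le|x(s-h)-q|+d_C(q,y)\le d_C(x(s),y)+o(h).
\]
So the Lipschitz function $s\mapsto d_C(x(s),y)$ has nonnegative derivative a.e.
\end{proof}

Now let the body be a polytope $P$. A \emph{ridge} is a face of dimension $n-2$. A point is \emph{above} a facet if it lies strictly on the outer side of the hyperplane of that facet, and \emph{below} if it lies strictly on the inner side.

\begin{lemma}\label{L:ridge}
Let $z$ be the first point of $P$ on a geodesic from $x\notin P$ to a hidden point. Suppose that the line through $x$ and $z$ contains no segment of $\partial P$. Then $z$ lies in the relative interior of a ridge, and $x$ is above one of the two adjacent facets and below the other.
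\end{lemma}

\begin{proof}
Take $z=0$. Near $0$ the set $X_P$ is a cone, so the geodesic consists there of two segments. Let $e$ and $e'$ be their unit directions from $0$, with $e$ pointing to $x$. If $e'=-e$, the hypothesis and convexity show that the geodesic never meets $P$ again. It would then be a segment, which is impossible. Thus $e+e'\ne0$.

Let $N$ be the outer normal cone of $P$ at $0$, and put
\[
N_e:=\{\zeta\in N\setminus\{0\}:\zeta\cdot e\ge0\},\qquad N_{e'}:=\{\zeta\in N\setminus\{0\}:\zeta\cdot e'\ge0\}.
\]
Both sets are nonempty, since the segments avoid $\inte P$. They are disjoint, since otherwise both segments would lie in a half-space contained in $X_P$ and the corner could be cut.

Let $\zeta\in N_e$ and $\zeta'\in N_{e'}$. The corner can be moved freely in $\zeta^\perp\cap\zeta'^\perp$ without leaving $X_P$, so $e+e'\in\operatorname{span}(\zeta,\zeta')$. Moreover $\zeta'$ is not parallel to $e+e'$, because this would give $\zeta'\cdot e=\zeta'\cdot e'\ge0$. It follows that $N_e\subset\operatorname{span}(e+e',\zeta')$.

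As $0$ is the first contact, $\zeta\cdot e>0$ for some $\zeta\in N$. So $N_e$ contains a relatively open subset of $N$, and $\dim N\le2$. Since $N_e\ne N\setminus\{0\}$, the cone $N$ is generated by exactly two facet normals, and their scalar products with $e$ have strictly opposite signs.
\end{proof}

Let $B$ be an open ball disjoint from $P$, and let $Y\subset X_P$ be a compact set each of whose points is hidden from all of $B$. For $\psi\in C(Y)$ put
\begin{equation}\label{E:pot}
\varphi(x):=\min_{y\in Y}\big(d_P(x,y)^p-\psi(y)\big),\qquad x\in B.
\end{equation}
A geodesic from $x$ to a minimizing $y$ is called \emph{calibrated}. If $\varphi$ is differentiable at $x$, such a geodesic satisfies $\nabla L(\dot\gamma(0))=-\nabla\varphi(x)$. Its initial velocity and first contact then depend only on $x$.

\begin{proposition}\label{P:evolution}
Let $E\subset B$ be compact and $0<\ve<\dist(E,\partial B)$. There is a Borel map $\Psi$ with $\Psi_\sharp(\Leb|_E)\le\Leb$ such that, for a.e.\ $x\in E$:
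\begin{enumerate}[label=\rm(\alph*)]
\item $x$ is joined to $\Psi(x)$ by a receding curve of length $\ve$;
\item for each calibrated $\gamma$ from $x$ there is a time $t$ with $\gamma(t)\in P$ such that replacing $\gamma|_{[0,t]}$ by the segment from $\Psi(x)$ to $\gamma(t)$ gives a calibrated geodesic $\gamma'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $x\in B$ \emph{good} if $\varphi$ is differentiable at $x$ and $x$ lies in the hyperplane of no facet. Almost every point is good.

\step{1} We construct the curve. Let $\gamma$ be calibrated, from a good $x\in E$ to $y$. By Lemma \ref{L:ridge} its first contact $z$ lies inside a ridge $R=F^-\cap F^+$, with $x$ above the facet $F^-$ and below $F^+$. Rotate $x$ at unit speed about the affine hull of $R$, towards the hyperplane of $F^+$. The hyperplane spanned by $x(s)$ and $R$ supports $P$, and $\dot x(s)$ is its outer normal. So $x(s)$ is receding and $[x(s),z]\subset X_P$.

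The segment $[x(s),z]$ followed by the rest of $\gamma$ has the same length $\ell$ as $\gamma$. By Lemma \ref{L:recede},
\[
\varphi(x(s))\ge\varphi(x)=\ell^p-\psi(y).
\]
Hence the new path is again a calibrated geodesic.

Suppose that $x(s)$ reaches the hyperplane of $F^+$. Now $x(s)$ is below neither facet, so the new geodesic has no corner at $z$. It crosses the relative interior of $F^+$ in a straight line. It cannot end there, as $y$ is hidden, so it reaches a point $z_1$ of the relative boundary of $F^+$. Choose a ridge $R_1\subset F^+$ containing $z_1$. The point $x(s)$ is below the other facet adjacent to $R_1$. We continue by rotating about $R_1$, with $z_1$ in place of $z$ and $F^+$ in place of $F^-$. The preceding argument still applies. Immediately after the switch Lemma \ref{L:ridge} applies as well, so $z_1$ lies inside $R_1$ and the choice of $R_1$ was unique.

All the segments that cross facets in this procedure belong to $\gamma$, and a geodesic meets each facet in a connected set. Thus there are at most as many switches as facets. The curve stays in $B$ and is defined on $[0,\ve]$. It depends only on $x$. Setting $\Psi(x):=x(\ve)$ gives (a) and (b).

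\step{2} We show that $\Psi$ preserves volume piecewise. During the rotation about a ridge, describe a point by two coordinates: the point $\hat x$ at which its circle of rotation leaves the hyperplane of $F^-$, and the arc length $\sigma$ from $\hat x$. Then $\Leb=d\hat x\,d\sigma$, and the motion is a translation in $\sigma$. The passage from the hyperplane of $F^-$ to that of $F^+$ is an isometry. Therefore, on the set of points that use a given sequence of ridges and facets, $\Psi$ has the form
\[
(\hat x,\sigma)\mapsto(I\hat x,\ \sigma+\lambda(\hat x))
\]
with $I$ an isometry. There are finitely many such Borel sets. On each of them $\Psi$ is injective and preserves $\Leb$. In particular $\Psi(x)$ is good for a.e.\ $x$.

\step{3} It remains to see that a good point $x'=\Psi(x)$ determines $x$. It determines the first contact $z'$ of $\gamma'$, and hence the last ridge and its facet $F^-$. Run the rotation backwards. If the hyperplane of $F^-$ is reached before length $\ve$ is used up, a switch took place there. The previous contact point is then the first point of $P$ on the segment from the current point to $z'$, and it determines the previous ridge. Repeating this recovers $x$. Hence $\Psi$ is injective outside a negligible set, and $\Psi_\sharp(\Leb|_E)\le\Leb$.
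\end{proof}

\subsection{General convex bodies}

\begin{proposition}\label{P:convex}
Let $C$ be a convex body. Every nonzero optimal plan $\Pi$ in $X_C$ that has absolutely continuous first marginal and is concentrated on non-affine curves is merging.
\end{proposition}

\begin{proof}
\emph{Step 1.} The endpoints of a non-affine geodesic are hidden from each other, and this is an open condition. After passing to a multiple of a sub-plan, we may assume the following. The first marginal is $\Leb|_E$, where $E$ is a compact subset of an open ball $B$ with $\overline B\cap C=\emptyset$. The second marginal is carried by a compact set $Y$ whose points are hidden from all of $\overline B$.

Translate so that $0\in\inte C$, and take polytopes $P_j$ with $(1-1/j)C\subset P_j\subset C$. For large $j$, the points of $Y$ are hidden from $B$ by $P_j$, and $P_j$ contains a fixed closed ball of radius $r$ about $0$. Dilating paths shows that $d_{P_j}\to d_C$ locally uniformly on $X_C\times X_C$.

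Let $\Pi_j$ be an optimal plan in $X_{P_j}$ with the marginals of $\Pi$. By \ref{F:4} it is concentrated on geodesics calibrated by a pair $\varphi_j,\psi_j$ as in \eqref{E:pot}. After adding constants and passing to a subsequence, these functions converge uniformly to a pair $\varphi,\psi$ satisfying \eqref{E:pot} for $d_C$.

\step{2} Choose $\ve$ so small that the closed $\ve$-neighbourhood $E^\ve$ of $E$ lies in $B$ and
\begin{equation}\label{E:overlap}
\Leb(E^\ve\setminus E)<\Leb(E).
\end{equation}
Let $\Lambda_j$ be the image of $\Pi_j$ under the map $\gamma\mapsto(\gamma,\gamma')$ of Proposition \ref{P:evolution}. A unit speed curve receding from $P_j$ satisfies $\dot x\cdot x\ge r$, as one sees by taking $c=r\dot x$. Thus $\Lambda_j$-a.e.
\begin{equation}\label{E:moved}
|\gamma'(0)|^2\ge|\gamma(0)|^2+2r\ve.
\end{equation}

All the curves are uniformly Lipschitz, so along a subsequence $\Lambda_j$ converges weakly to some $\Lambda_\infty$. For $\Lambda_\infty$-a.e.\ pair, both curves are calibrated geodesics of $X_C$ and \eqref{E:moved} holds. Moreover $\gamma'$ is affine up to a time $t$ at which $\gamma'(t)=\gamma(t)\in C$. The distribution $\tilde\Pi$ of $\gamma$ has the marginals of $\Pi$ and is calibrated, hence optimal. It follows that $\Pi$ is concentrated on calibrated geodesics too.

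\step{3} The distribution of $x':=\gamma'(0)$ has mass $\Leb(E)$ and is at most $\Leb|_{E^\ve}$. By \eqref{E:overlap} it charges $E$. For a.e.\ $x'\in E$ the function $\varphi$ is differentiable at $x'$, so $\dot\gamma'(0)=v(x')$. If $\tau(x')<t$, then $\gamma'([\tau(x'),t])$ is a segment in $\partial C$. Proposition \ref{P:ELR} excludes this for a.e.\ $x'$. Therefore $t=\tau(x')$ and $\gamma(t)=z(x')$. The distribution of $(\gamma,x')$ on $\{x'\in E\}$ is the measure required in Definition \ref{D:merge}.
\end{proof}

\section{Merging on an obstacle of class $C^{1,1}$}\label{S:c11}

Without convexity, a geodesic may leave $M$ and return infinitely often just after its first contact. The following proof needs no information on its set of contact times.

\begin{proposition}\label{P:c11}
Let $\Pi\ne0$ be an optimal plan with first marginal $\mu\ll\Leb$. Suppose that, for $\mu$-a.e.\ $x$, we have $\tau(x)<1$ and $M$ is $C^{1,1}$ near $z(x)$. Then $\Pi$ is merging.
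\end{proposition}

\begin{proof}
\emph{Step 1.} We localize. Passing to a sub-plan, assume that on the compact set $E:=\operatorname{spt}\mu$ the map $v$ is Lipschitz, $\tau$ is continuous with values in $(0,1)$, and the hypothesis holds everywhere. Fix $x_0\in E$ from which a curve of $\Gamma$ starts with velocity $v_0:=v(x_0)$, and put $\tau_0:=\tau(x_0)$. Choose coordinates in which $z(x_0)=0$ and, near $0$,
\[
X=\{b\ge0\},\qquad b(x)=x_n-g(\bar x),\qquad g(0)=0,\quad\nabla g(0)=0.
\]
Geodesics are $C^1$ near $0$, so $v_0$ is a nonzero horizontal vector.

Shrink $E$ around $x_0$, and fix $\delta_0$ such that $[\tau_0-2\delta_0,\tau_0+2\delta_0]\subset(0,1)$ and all curves stay well inside the chart during this interval. Below, $\delta<\delta_0$ is small, and the constants $C,c$ do not depend on it. Shrinking $E$ again and using Proposition \ref{P:geod}, we may assume that $|\tau-\tau_0|<\delta/2$ on $E$ and that
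\[
|\gamma|+|\dot\gamma-v_0|\le C\delta\quad\text{on }J:=[\tau_0-\delta,\tau_0+\delta].
\]

By Proposition \ref{P:bend} and $C^1$ regularity, the contact times of a.e.\ curve accumulate at $\tau$ from the right. After passing to a further sub-plan, there is a fixed $t_*\in J$ such that each curve has $\tau<t_*$ and touches $M$ during $[t_*,\tau_0+\delta]$.

Take two such curves $\gamma,\gamma'\in\Gamma$, from $x$ and $x'$, with initial velocities $v,v'$ and first contact times $\tau\le\tau'$. Put
\[
w:=\gamma-\gamma',\qquad \Xi:=\nabla L(\dot\gamma)-\nabla L(\dot\gamma'),\qquad \beta:=b(\gamma)-b(\gamma').
\]
We have $\beta\le0$ at the contacts of $\gamma$ and $\beta\ge0$ at those of $\gamma'$. Let $s$ be the first zero of $\beta$ in $[\tau,\tau']$, and let $s'$ be a zero of $\beta$ in $[t_*,\tau_0+\delta]$.

\step{2} At each zero $t\in J$ of $\beta$ we claim that
\begin{equation}\label{E:tangential}
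|\bar\Xi+\Xi_n\nabla g(\bar\gamma)|\le C|w|.
\end{equation}
For small $\eta\in\R^{n-1}$ displace $\gamma$ on $[t-\delta_0,t]$ by
\[
V:=\big(\phi\eta,\ g(\bar\gamma+\phi\eta)-g(\bar\gamma)\big),
\]
where $\phi$ grows linearly from $0$ to $1$. This preserves $b$, so the curve stays in $X$. We have $|V|+|\dot V|\le C|\eta|$ and $\nabla b(\gamma)\cdot V=O(|\eta|^2)$. Since the speed is constant, $\frac d{dt}\nabla L(\dot\gamma)$ is a bounded nonpositive multiple of $\nabla b(\gamma)$. Integration by parts shows that the action changes by $\nabla L(\dot\gamma(t))\cdot V(t)+O(|\eta|^2)$. The same holds, with the opposite sign, on $[t,t+\delta_0]$, and likewise for $\gamma'$.

Hence \eqref{E:cross} holds, with $\xi-\xi'=\Xi(t)$, for nearby points $q_1,q_2$ on the level set of $b$ through $\gamma(t)$ and $\gamma'(t)$. Take $q_2=\gamma(t)$, and let $\bar q_1-\bar q_2$ be a small negative multiple of $\bar\Xi+\Xi_n\nabla g(\bar\gamma)$. This gives \eqref{E:tangential}.

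\step{3} We show that $w$ is almost constant on $[s,s']$. At a zero of $\beta$ we have $|\nabla b(\gamma)\cdot w|\le C|w|^2$. By \eqref{E:tangential}, $|\Xi\cdot w|\le C|w|^2$ at $s$ and at $s'$.

When $\gamma$ touches $M$, the inequality $b(\gamma')\ge0$ gives $\nabla b(\gamma)\cdot w\le C|w|^2$. When $\gamma'$ touches $M$, we get $-\nabla b(\gamma')\cdot w\le C|w|^2$ in the same way. So $-\dot\Xi\cdot w\le C|w|^2$ a.e., by Proposition \ref{P:geod}. Since $L$ is uniformly convex near $v_0$,
\[
c\int_s^{s'}|\dot w|^2\le\int_s^{s'}\Xi\cdot\dot w=\big[\Xi\cdot w\big]_s^{s'}-\int_s^{s'}\dot\Xi\cdot w\le C\max_{[s,s']}|w|^2 .
\]
For small $\delta$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{E:constant}
|w(t)-w(s)|\le C\sqrt\delta\,|w(s)|\qquad\text{for }t\in[s,s'].
\end{equation}
Also $|w_n(s)|\le C\delta|w(s)|$, because $\beta(s)=0$. Hence
\begin{equation}\label{E:compare}
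\tfrac12|w(s)|\le|\bar w(t_*)|\le2|w(s)|.
\end{equation}

\step{4} We compare $w(s)$ with $x-x'$. The curve $\gamma'$ is affine on $[0,s]$. Writing $\ddot\gamma=-\kappa\nabla b(\gamma)$ on $[\tau,s]$, we have
\begin{equation}\label{E:integrate}
\begin{aligned}
\dot w(s)&=v-v'-\int_\tau^s\kappa\nabla b\,dt,\\
w(s)&=x-x'+s(v-v')-\int_\tau^s(s-t)\kappa\nabla b\,dt.
\end{aligned}
\end{equation}
Let $k:=\int_\tau^s\kappa\,dt$. If $s>\tau$, then $\beta<0$ just before $s$. So $\dot\beta(s)\ge0$, which gives $\nabla b(\gamma(s))\cdot\dot w(s)\ge-C|w(s)|$. The first identity in \eqref{E:integrate} then yields $k\le C(|x-x'|+|w(s)|)$, a bound that is trivial if $s=\tau$. The second yields $|w(s)|\le C|x-x'|+C\delta k$. Therefore
\begin{equation}\label{E:upper}
k+|w(s)|+|\dot w(s)|\le C|x-x'|.
\end{equation}

For the reverse estimate, note that $\dot w(s)=(A+O(\delta))\,\Xi(s)$ with $A=D^2L(v_0)^{-1}$. Since $v_0$ is horizontal, $A$ preserves the horizontal hyperplane and the vertical axis. By \eqref{E:tangential} and \eqref{E:upper}, the horizontal part of $\dot w(s)$ is at most $C|w(s)|+C\delta|x-x'|$. From \eqref{E:integrate},
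\[
x-x'=w(s)-s\dot w(s)-\int_\tau^st\,\kappa\nabla b\,dt,
\]
and the horizontal part of $\nabla b$ is $O(\delta)$. We conclude that
\begin{equation}\label{E:lower}
|\bar x-\bar x'|\le C|w(s)|+C\delta|x-x'|.
\end{equation}

\step{5} By \eqref{E:compare} and \eqref{E:upper}, $G(x):=\bar\gamma(t_*)$ is a well defined Lipschitz function of $x=\gamma(0)$. By \eqref{E:lower}, the map $x\mapsto(G(x),x_n)$ is bi-Lipschitz if $\delta$ is small. It thus sends $\mu$ to an absolutely continuous measure, and the conditional measures of $\mu$ given $G$ have no atoms.

Draw two curves from $\Pi$, conditionally independent given $G$. Their initial points differ almost surely, and by symmetry the event $\tau\le\tau'$ has positive mass. On this event \eqref{E:compare} gives $w(s)=0$, and \eqref{E:constant} gives $w(\tau')=0$. This says that $\gamma(\tau(x'))=z(x')$. So Definition \ref{D:merge} holds with $\tilde\Pi=\Pi$.
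\end{proof}

\section{Solution to the Monge problem}\label{S:solution}

Throughout this section $X$ is admissible.

\begin{proposition}\label{P:merge}
Every nonzero optimal plan whose first marginal is absolutely continuous and concentrated on $\{\tau<1\}$ is merging.
\end{proposition}

\begin{proof}
By Proposition \ref{P:c11}, we may assume that the obstacle is convex near a.e.\ first contact point. Pass to a sub-plan $\Pi$ with the following properties. There are a convex body $C$, a small ball $D$, and fixed times $t_1,t_2$ such that every curve satisfies $0<t_1<\tau<t_2<1$ and stays in $D$ during $[t_1,t_2]$. We have $X\cap D=X_C\cap D$, and points of this set have the same geodesics in $X$ and in $X_C$. By Lemma \ref{L:short}, we may also assume that $F_{t_1}$ is bi-Lipschitz on the set of initial points.

The restriction of $\Pi$ to $[t_1,t_2]$ is then optimal in $X_C$ and has absolutely continuous first marginal. Its curves are non-affine by Proposition \ref{P:bend}. So it is merging, by Proposition \ref{P:convex}.

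Extend each curve of the resulting plan backwards by the segment from $F_{t_1}^{-1}(\gamma(t_1))$. Extend it forwards by a tail drawn from $\Pi$, conditioned on the position at time $t_2$. The extended plan has the marginals and the action of $\Pi$. Replacing $x'$ by $F_{t_1}^{-1}(x')$ gives the required measure $\Lambda$.
\end{proof}

\begin{proposition}\label{P:label}
Let $\mu\ll\Leb$ and $\nu$ be the marginals of an optimal plan, and let $B\subset X$ be Borel. There is an optimal plan with these marginals under which $1_B(\gamma(1))$ is a function of $\gamma(0)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Order $\R^{n+1}$ lexicographically and consider the bounded injective map
\[
f(x):=(\tau(x),\arctan x_1,\dots,\arctan x_n).
\]
By \ref{F:1} and \eqref{E:cont}, some optimal plan $\Pi$ maximizes
\[
\mathcal F(\Pi):=\int f(\gamma(0))\,1_B(\gamma(1))\,d\Pi .
\]
Let $\rho(x)$ be the conditional probability that $\gamma(1)\in B$ given $\gamma(0)=x$. Suppose that $E:=\{\ve\le\rho\le1-\ve\}$ has positive measure for some $\ve>0$. Then $\tau<1$ a.e.\ on $E$. Choose sub-plans $\Pi'$ and $\hat\Pi$, both with first marginal $\ve\mu|_E$, ending in $B$ and outside $B$ respectively.

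By Proposition \ref{P:merge}, $\Pi'$ is merging. Replacing it by the plan in Definition \ref{D:merge} changes neither optimality nor $\mathcal F$. So we may assume that the projections of $\Lambda$ are at most $\Pi'$ and $\ve\mu|_E$.

\step{2} We arrange that $f(x')>f(\gamma(0))$ $\Lambda$-a.e. If this holds on a set of positive mass, restrict $\Lambda$ to that set. Otherwise $f(x')<f(\gamma(0))$ a.e. Since $\gamma$ is on $M$ at time $\tau(x')$, we always have $\tau(\gamma(0))\le\tau(x')$. So in this case $x'$ and $\gamma(0)$ have the same time and point of first contact. Replace $(\gamma,x')$ by $(\gamma',\gamma(0))$, where $\gamma'$ is drawn from $\Pi'$ conditioned to start at $x'$. The new measure has all the required properties.

\step{3} For each pair $(\gamma,x')$ draw $\hat\gamma$ from $\hat\Pi$ conditioned to start at $x'$. The curves $\gamma$ and $\hat\gamma$ are both at $z(x')$ at time $\tau(x')$. Remove them from $\Pi$ and insert the two curves obtained by exchanging their tails at that time. The marginals and the action are unchanged, while $\mathcal F$ increases by
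\[
\int\big(f(x')-f(\gamma(0))\big)\,d\Lambda>0 .
\]
This contradiction shows that $\rho\in\{0,1\}$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exist}]
Take a sequence of Borel sets separating the points of $X$. The first $k$ of them generate a partition $\{B_\sigma\}_{\sigma\in\{0,1\}^k}$. Apply Proposition \ref{P:label} to the first set, then to the second set within each of the two resulting sub-plans, and so on. We obtain nested Borel partitions $\{A_\sigma\}$ and optimal couplings $\pi_k$ such that $\pi_k(A_\sigma\times(X\setminus B_\sigma))=0$ for all words $\sigma$ of length at most $k$.

By \ref{F:1} and \eqref{E:cont}, a weak limit point $\pi$ of the $\pi_k$ is optimal and has this property for every $\sigma$. It is thus concentrated on the Borel set
\[
\bigcap_k\ \bigcup_{\sigma\in\{0,1\}^k}A_\sigma\times B_\sigma,
\]
whose vertical sections contain at most one point. Hence $\pi$ is induced by a Borel map.
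\end{proof}

\section{A counterexample}\label{S:counter}

Let $n\ge3$. Write $x=(r\cos\theta,r\sin\theta,\y)$ with $\y=(y,\y')\in\R\times\R^{n-3}$. We perturb the cylinder $\{r\le1\}$ inside the region $1/2\le r\le2$, $|\theta|\le1$. Put $e(\vt):=(-\sin\vt,\cos\vt,0)$, so that $x\cdot e(\vt)=r\sin(\theta-\vt)$.

Outside the cylinder the function $\theta$ has gradient of norm at most $1$. Equality holds only on the boundary, where the gradient lines are circles. We keep this structure and bend the circles.

\subsection{A lens}

The important point in the next lemma is that $A$ does not depend on $w$.

\begin{lemma}\label{L:lens}
Let $I\subset(0,1/2)$ be an open interval and $0<\ve<1/4$. There are a compact set $I'\subset I$ and a constant $A\ge1$ with the following property. For every small $w>0$ there are smooth functions $g(\theta,y)$ and $U(r,\theta,y)$, with $g=0$ and $U=\theta$ for $\theta\notin I'$, such that:
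\begin{enumerate}[label=\rm(\alph*)]
\item $\|g\|_{C^1}+\|U-\theta\|_{C^1}\le Aw$ and $\|g\|_{C^2}\le A$.
\item $|\nabla U|<1$ where $r>1+g$. On the surface $r=1+g$, the field $\nabla U$ is a unit tangent field.
\item The integral curves of $\nabla U$ on the surface are graphs $y(\theta)$ with $|dy/d\theta|\le Aw$, and all the maps $y(\theta_1)\mapsto y(\theta_2)$ are $A$-Lipschitz.
\item If such a curve enters $I$ with $\dist(y/w,\Z+\frac12)\ge\ve/2$, then it leaves $I$ with $\dist(y/w,\Z)\le\ve/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the classical fact that a caustic of a normal family of rays is foliated by geodesics tangent to the rays.

\step{1} Put $\Phi(\vt,Y):=\chi(\vt)\cos2\pi Y$, where $0\le\chi\in C_c^\infty(I)$, and let $I':=\operatorname{spt}\chi$. Take $\int\chi$ so large that the flow of $dY/d\theta=\Phi_Y(\theta,Y)$ across $I$ carries every $Y$ with $\dist(Y,\Z+\frac12)\ge\ve/2$ to within $\ve/4$ of $\Z$.

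By the method of characteristics, for small $|s|$ and $|w|$ the problem
\[
G_s=-\frac{G_Y^2}{1+\sqrt{1-w^2G_Y^2}},\qquad G|_{s=0}=\Phi(\vt,Y),
\]
has a solution $G(\vt,s,Y,w)$. It is smooth in all variables, $1$-periodic in $Y$, and zero for $\vt\notin I'$. For $\vt$ near $\theta$ put
\[
F(x,\vt):=\vt+s+w^2G(\vt,s,y/w,w),\qquad s=x\cdot e(\vt).
\]
Then $|\nabla_xF|^2=(1+w^2G_s)^2+w^2G_Y^2=1$.

\step{2} Let $\mathcal E$ stand for any function of the form $w^2H(r,\theta,y/w,w)$, with $H$ smooth up to $w=0$ and periodic in its third variable. As a function of $x$, it has $C^1$ norm $O(w)$ and $C^2$ norm $O(1)$.

Regard $Y=y/w$ as an independent variable. At $w=0$ we have
\[
F_\vt=1-r\cos(\theta-\vt),\qquad F_{\vt\vt}=-r\sin(\theta-\vt).
\]
By the implicit function theorem, the equation $F_{\vt\vt}=0$ has a solution $\vt(x)=\theta+\mathcal E$. Define
\[
U(x):=F(x,\vt(x))=\theta+\mathcal E,\qquad b(x):=-F_\vt(x,\vt(x))=r-1+\mathcal E.
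\]
The surface $\{b=0\}$ is a graph $r=1+g$ with $g=\mathcal E$. For $\theta\notin I'$ we have $\vt(x)=\theta$, $U=\theta$ and $g=0$. This proves (a).

\step{3} Let $\xi:=(\nabla_xF)(x,\vt(x))$, a unit vector equal to $e(\theta)+O(w)$. Then $\nabla U=\xi-b\nabla\vt$ and $\nabla\vt=e(\theta)/r+O(w)$. Hence
\[
|\nabla U|^2=1-b\big(2\xi\cdot\nabla\vt-b|\nabla\vt|^2\big)=1-b\Big(\frac{r+1}{r^2}+O(w)\Big).
\]
Since $F_{\vt\vt}=0$, we have $\nabla b=-\nabla_xF_\vt$. Therefore $\xi\cdot\nabla b=-\frac12\partial_\vt|\nabla_xF|^2=0$. This proves (b).

Along an integral curve of $\xi$ on the surface, $\dot Y=G_Y=\Phi_Y(\theta,Y)+O(w)$ and $\dot\theta=1+O(w)$. The errors are $O(w)$ in $C^1$ as functions of $(\theta,Y)$. The flow in these variables thus converges in $C^1$ to the flow of Step 1 as $w\to0$. This gives (c) and (d).
\end{proof}

\subsection{The obstacle}

Fix a small $a>0$ and a compact nowhere dense set $K\subset(0,a)$ of positive measure. Call the bounded components $I_1,I_2,\dots$ of $\R\setminus K$ the \emph{gaps}. Apply Lemma \ref{L:lens} to $I_k$ with $\ve_k:=2^{-k}/100$, and let $A_k$ be the constant obtained.

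By (a), the $\omega$-seminorm of $\nabla g_k$ is at most $CA_k\sup_{t>0}\min(t,w)/\omega(t)$. Because $\omega(t)/t\to\infty$, this tends to $0$ with $w$. We can therefore choose $w_1,w_2,\ldots\le a$ successively, so small that:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W:1} $\sum_k(\|g_k\|_{C^{1,\omega}}+A_kw_k)$ is as small as we wish;
\item\label{W:2} the set $\{r\le1+g_k\}$ lies in the half-space $\{r\cos(\theta-\vt)\le1\}$ for each $\vt\in[-1,1]\setminus I_k$;
\item\label{W:3} the tails $\eta_k:=\sum_{j>k}A_jw_j$ satisfy $\eta_k\le\ve_kw_k/4$ and $A_1\cdots A_k\,\eta_k\to0$.
\end{enumerate}
Condition \ref{W:2} can be met because $I_k'$ is a compact subset of $I_k$.

For $\theta\le a$ put $g:=\sum g_k$ and $U:=\theta+\sum(U_k-\theta)$. Extend both functions by reflecting twice: for $\theta\in[0,a]$, with the other variables fixed, set
\[
g(2a\pm\theta):=g(\theta),\qquad U(2a\pm\theta):=2a\pm U(\theta).
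\]
For $\theta\ge3a$ put $g:=0$ and $U:=\theta$. Then $g\in C^{1,\omega}$, $U\in C^1$, and (b) holds throughout the region.

Take a smooth convex body that agrees with the cylinder for $|\y|\le3$. Replace its boundary there by $r=1+\zeta(\y)g$, where $0\le\zeta\le1$ is smooth, equal to $1$ for $|\y|\le1$ and to $0$ for $|\y|\ge2$. This defines $O$, $X$ and $M$. All the points considered below lie within intrinsic distance $Ca$ of $(1,0,\dots,0)$. For small $a$, the geodesics between them stay where $U$ is defined and $\zeta=1$.

We use $(\theta,\y)$ as coordinates on $M$. A \emph{leaf} is an integral curve of $\nabla U$ on $M$, for $0\le\theta\le3a$. Leaves exist through every point by Peano's theorem. Along a leaf $\y'$ is constant, and $dy/d\theta=0$ outside the gaps and their reflections. Put
\[
Y_*:=\{y\in[0,a]:\dist(y/w_k,\tfrac12\Z)\ge\ve_k\text{ for all }k\},\qquad Z:=K\times Y_*\times[0,a]^{n-3}.
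\]
The $k$th condition removes a set of measure at most $8a\ve_k$. So $Z$ is a compact subset of $M$ of positive area.

\begin{lemma}\label{L:leaves}
Distinct leaves are disjoint. Each leaf satisfies $y(2a\pm\theta)=y(\theta)$ for $\theta\in[0,a]$, and meets $Z$ at most once.
\end{lemma}

\begin{proof}
On $[0,a]\setminus(I_1\cup\dots\cup I_k)$ the total variation of $y$ along a leaf is at most $\eta_k$. By (c), two leaves that meet over $[0,a]$ differ there by at most $2A_1\cdots A_k\eta_k$. By \ref{W:3} they coincide there. The same holds on the two reflected intervals. This proves uniqueness, and the symmetry follows from it.

Suppose that a leaf meets $Z$ at angles $\theta<\theta'$. Since $K$ is nowhere dense, there are gaps between them. Let $I_k$ be the one with the smallest index. Between $\theta$ and $I_k$, and between $I_k$ and $\theta'$, the quantity $y/w_k$ changes by at most $\eta_k/w_k\le\ve_k/4$. So the leaf enters $I_k$ as required in (d). Consequently $\dist(y(\theta')/w_k,\Z)\le3\ve_k/4$, which contradicts $y(\theta')\in Y_*$.
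\end{proof}

Call $\vt\in[0,3a]$ \emph{free} if it lies in no gap and in no reflected gap. For such $\vt$, by \ref{W:2}, the tangent line
\[
t\mapsto Q(\vt,\y,t):=(\cos\vt,\sin\vt,\y)+(t-\vt)\,e(\vt)
\]
lies in $X$. The map $Q$ is a diffeomorphism on each of the sets $\{t<\vt\}$ and $\{t>\vt\}$, with Jacobian $|t-\vt|$.

\begin{lemma}\label{L:distance}
Let $\vt_0\le\vt_1$ be free, let $t_0\le\vt_0$ and $t_1\ge\vt_1$, and suppose that $|t_i|,|\y_i|\le Ca$. Then
\[
d_X\big(Q(\vt_0,\y_0,t_0),Q(\vt_1,\y_1,t_1)\big)\ge t_1-t_0,
\]
with equality if and only if $(\vt_0,\y_0)$ and $(\vt_1,\y_1)$ lie on one leaf.
\end{lemma}

\begin{proof}
Define the continuous function
\[
V:=\begin{cases}
\vt_0+x\cdot e(\vt_0),&\theta\le\vt_0,\\
U,&\vt_0\le\theta\le\vt_1,\\
\vt_1+x\cdot e(\vt_1),&\theta\ge\vt_1.
\end{cases}
\]
It is constant on each interface, satisfies $|\nabla V|\le1$ in $X$ on each piece, and takes the values $t_0$ and $t_1$ at the two points. This gives the inequality.

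In case of equality, a shortest path parametrized by arc length satisfies $\dot\gamma=\nabla V$ and $|\nabla V|=1$ a.e. In particular $\theta$ increases along it. It follows the first tangent line to $(\vt_0,\y_0)$, then a leaf by (b), and then a line of direction $e(\vt_1)$. So the leaf passes through $(\vt_1,\y_1)$. Conversely, such a path has length $t_1-t_0$.
\end{proof}

\subsection{The marginals}

\begin{proof}[Proof of Theorem \ref{T:counter}]
By \ref{W:1} the perturbation is as small as we wish in $C^{1,\omega}$. By \ref{F:6}, the last assertion of the theorem follows from (i) and (ii).

\step{1} We prove (i). Let $S:=Q(Z\times[-2a,-a])$, and let $\mu$ be normalized Lebesgue measure on $S$. Define
\[
T_\pm\big(Q(\vt,\y,t)\big):=Q(2a\pm\vt,\y,t+6a),\qquad \nu:=\tfrac12\big((T_+)_\sharp\mu+(T_-)_\sharp\mu\big).
\]
The maps $T_\pm$ are bi-Lipschitz and have disjoint images, so $\nu$ has bounded density. By Lemmas \ref{L:leaves} and \ref{L:distance}, $d_X(x,T_\pm(x))=6a$ on $S$.

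Let $\pi$ be any coupling of $\mu$ and $\nu$, and denote by $t,t'$ the last $Q$-coordinates of $x,x'$. By Lemma \ref{L:distance} and Jensen's inequality,
\begin{equation}\label{E:jensen}
\int d_X(x,x')^p\,d\pi\ge\Big(\int(t'-t)\,d\pi\Big)^p=(6a)^p .
\end{equation}
As $p>1$, the coupling is optimal if and only if $d_X(x,x')=t'-t=6a$ a.e.

Consider such a pair and write $x'=T_\pm(\tilde x)$. Then $x$ and $\tilde x$ have the same coordinate $t$, and their contact points lie on the same leaf. Both contact points belong to $Z$, so $x=\tilde x$ by Lemma \ref{L:leaves}. Thus each target determines its source, and the only optimal coupling is
\[
\tfrac12\big((\mathrm{id},T_+)_\sharp\mu+(\mathrm{id},T_-)_\sharp\mu\big).
\]

\step{2} We prove (ii). Let $D:=X\cap\{\theta=a\}$, and choose $\delta>0$ such that all angles in $[a,a+\delta]$ are free. The half-space $H:=\{r\cos(\theta-a)\le1\}$ contains $O$, and contains $S$ in its interior. Let $\mu$ be uniform on a small ball $B\subset X\cap H$ centred at a density point of $S$.

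For $x\in B$ put $t(x):=a-d_X(x,D)$. Projecting paths onto $H$ shows that $x$ has a nearest point in $D$ that belongs to $M$. Choose one, $(a,\y(x))$, in a Borel way. For $x=Q(\vt,\y,t)\in S\cap B$, the function $V$ with $\vt_0=\vt$ and $\vt_1=a$ shows that $t(x)=t$ and that $(a,\y(x))$ is on the leaf through $(\vt,\y)$. By Lemma \ref{L:leaves}, the map $x\mapsto(\y(x),t(x))$ is injective on $S\cap B$.

Let $\nu$ be the distribution of $Q(\vt',\y(x),t(x)+6a)$, where $x$ has distribution $\mu$ and $\vt'$ is independent and uniform on $[a,a+\delta]$. Every path from $x\in B$ to a target $x'=Q(\vt',\y_1,t')$ that is a candidate for the distance crosses $D$. Using $V$ with $\vt_0=a$ for the part after $D$, we get
\[
d_X(x,x')\ge(a-t(x))+(t'-a)=t'-t(x).
\]
Equality holds for the coupling that defines $\nu$. As in \eqref{E:jensen}, every optimal coupling satisfies $d_X(x,x')=t'-t(x)=6a$ a.e. For $x\in S\cap B$ this forces $\y_1=\y(x)$, by Lemma \ref{L:distance}.

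An optimal map would therefore send almost all of $S\cap B$ into a set containing at most one point for each value of $(\y_1,t')$. Such a set is $\nu$-negligible, because $\vt'$ is uniform given $(\y_1,t')$. Since $\mu(S\cap B)>0$, no optimal map exists.
\end{proof}

\appendix
\section{Notation}

\begin{tabbing}
\hspace{3cm}\=\kill
$X$, $O$, $M$ \> the space, the obstacle and their common boundary\\
$d_X$, $d_C$ \> intrinsic distances of $X$ and of $X_C=\R^n\setminus\inte C$\\
$\Leb$, $\mathcal H^k$ \> Lebesgue and Hausdorff measures\\
$T_\sharp\mu$ \> image of $\mu$ under $T$\\
$L$ \> the Lagrangian $|v|^p$\\
$\Pi$, $\Gamma$ \> a plan and a set of geodesics carrying it, \ref{F:3}\\
$v$, $F_t$ \> initial velocity, and the map $x+tv(x)$\\
$\tau$, $z$ \> time and point of first contact, \eqref{E:contact}\\
$\Psi$ \> evolution along involutes, Proposition \ref{P:evolution}\\
$U$, $Z$, $Q$ \> potential, contact set and tangent lines of Section \ref{S:counter}
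\end{tabbing}

\end{document}
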